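\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Self-similarities of Gaussian-Kronecker flows]{On self-similarities of Gaussian-Kronecker flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a countable multiplicative group of positive reals.
Fr\k{a}czek, Ku\l aga and Lema\'nczyk proved that some
Gaussian-Kronecker flow has $-H\cup H$ as its group of
self-similarities exactly when $H$ is linearly independent over $\Q$.
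We give a short elementary proof, which also covers the disjointness of
the flow from its remaining rescalings. The spectral measure is
obtained by summing a rapidly decreasing sequence along a random
branch of the binary tree.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cT=(T_t)_{t\in\R}$ be a measurable probability-preserving flow.
Its \emph{rescalings} are the flows $\cT_s=(T_{st})_{t\in\R}$,
$s\in\R^\ast$, and its \emph{group of self-similarities} is the
multiplicative group
\[
I(\cT)=\{s\in\R^\ast:\ \cT_s\text{ is isomorphic to }\cT\}.
\]
We are concerned with the countable groups that occur for the Gaussian
flows $\cT^\sigma$, where $\sigma$ is a continuous measure on $\R_+$.
Such groups contain $-1$, so they have the form $-H\cup H$ with
$H\subset\R_+^\ast$.

For a subfield $F\subset\R$, call a set of reals
\emph{$F$-independent} if it is linearly independent over $F$.
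Fr\k{a}czek and Lema\'nczyk \cite{FL} realized $-H\cup H$, for each
countable $\Q$-independent group $H$, by a measure concentrated on a
$\Q$-independent set. Danilenko and Ryzhikov \cite{DR} then realized
it, for every countable group $H$, by a Gaussian flow with simple
spectrum.

Write $\T$ for the unit circle and $\xi_t(x)=e^{2\pi itx}$. A measure
$\sigma$ is a \emph{Kronecker measure} if every Borel function
$f:\R\to\T$ is the limit in $L^2(\sigma)$ of a sequence $\xi_{t_k}$
with $t_k\to\infty$. The flows $\cT^\sigma$ given by continuous
Kronecker measures are called \emph{Gaussian-Kronecker}. For this class
the answer was found by Fr\k{a}czek, Ku\l aga and Lema\'nczyk.

\begin{theorem}[{\cite[Theorem 3]{FKL}}]\label{main}
Let $H\subset\R_+^\ast$ be a countable multiplicative group and let
$G=-H\cup H$. A Gaussian-Kronecker flow $\cT$ with $I(\cT)=G$ exists if
and only if $H$ is $\Q$-independent, and it can then be chosen disjoint
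from $\cT_s$ for all $s\in\R^\ast\setminus G$. In particular, a number
$s\neq\pm1$ belongs to $I(\cT)$ for some Gaussian-Kronecker flow $\cT$
if and only if it is transcendental.
\end{theorem}

There are two proofs of existence in \cite{FKL}, and both obtain the
Kronecker property by Baire category in a space of measures. To exclude
the uncountably many scales $s\notin G$, the first proof uses another
category argument, based on a flow with special weak limits from
\cite{DR}. The second uses a perfect set constructed for that purpose in
\cite{FL}. Both pass from measures to flows through the theory of
Gaussian joinings of Lema\'nczyk, Parreau and Thouvenot \cite{LPT},
which is used for necessity as well.

The purpose of this note is to prove Theorem~\ref{main} without any of
these tools. Take any sequence such that
\begin{equation}\label{lac}
\vep_k>0\quad(k\geq1),\qquad \vep_{k+1}/\vep_k\to0,
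\end{equation}
and let $\nu$ be the image of Lebesgue measure on $[1,2)$ under the map
\begin{equation}\label{phi}
\varphi(u)=\sum_{n\geq0}\vep_{\fl{2^nu}}.
\end{equation}
Given $H$, fix summable weights $a_h>0$ and put
\begin{equation}\label{eta}
\eta=\sum_{h\in H}a_h\nu_h,
\end{equation}
where $\nu_h$ is the image of $\nu$ under $x\mapsto hx$. The unwanted
scales are then absent automatically.

\begin{theorem}\label{auto}
For every sequence satisfying \eqref{lac} and every countable
multiplicative group $H\subset\R_+^\ast$, the measure $\eta$ is
continuous and $I(\cT^\eta)=-H\cup H$. For all other $s\in\R^\ast$ the
flows $\cT^\eta$ and $(\cT^\eta)_s$ are spectrally disjoint.
\end{theorem}

The reason is that, for \emph{any} countable field $F$, the range of
$\varphi$ becomes $F$-independent once countably many points are
removed (Lemma~\ref{indep}). So the field can be chosen after $s$ is
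given, and it remains to compare coefficients. This is the new point
of the proof. Afterwards we only have to choose the numbers $\vep_k$,
one at a time, so that $\eta$ is a Kronecker measure. Apart from basic
measure theory and spectral theory, we use only Kronecker's theorem and
two textbook facts on Gaussian flows. The sources of the other ideas
are listed in Remark~\ref{credit}.

\section{Notation and classical facts}

Measures are finite, positive, non-zero and Borel. A measure is
\emph{concentrated} on a set $A$ if $A$ contains a Borel set of full
measure. Its image under a Borel map $\psi$ is then concentrated on
$\psi(A)$.\footnote{By Lusin's theorem, $A$ contains compact sets of
almost full measure on which $\psi$ is continuous.} For a measure
$\sigma$ on $\R$ and $s\neq0$, we write $\sigma_s$ for its image under
$x\mapsto sx$, and $\widetilde\sigma=\sigma+\sigma_{-1}$.

Maximal spectral types are taken on the functions of mean zero. If
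$\cT$ has maximal spectral type $\tau$, then $\cT_s$ has maximal
spectral type $\tau_s$. Hence $\tau_s\equiv\tau$ for $s\in I(\cT)$. Two
flows are \emph{spectrally disjoint} if their maximal spectral types
are mutually singular. They are then \emph{disjoint}, that is, their
only joining is the product measure. Indeed, in any joining, mean zero
functions of the first and of the second coordinate have mutually
singular spectral measures, so they are orthogonal.

We use the following three facts; see \cite[Theorem 444]{HW} for the
first and \cite[Chapters 8 and 14]{CFS} for Gaussian systems. Here
$\sigma$ is a continuous measure on $\R_+$.
\begin{itemize}
\item[(K)] If $y_1,\dots,y_m\in\R$ are linearly independent over $\Q$,
then for every $a\in\R$ the set
$\{(\xi_t(y_1),\dots,\xi_t(y_m)):t\geq a\}$ is dense in $\T^m$.
\item[(G1)] The flow $(\cT^\sigma)_s$ is isomorphic to
$\cT^{\sigma_{|s|}}$, and replacing $\sigma$ by an equivalent measure
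does not change the isomorphism class of $\cT^\sigma$.
\item[(G2)] The maximal spectral type of $\cT^\sigma$ is
$\sum_{n\geq1}\widetilde\sigma^{\ast n}/n!$.
\end{itemize}

Both directions of Theorem~\ref{main} rest on the same comparison of
coefficients.

\begin{proposition}\label{coef}
Let $\sigma$ be a continuous measure concentrated on an $F$-independent
set $A$. If $(c_1,\dots,c_n)$ and $(c'_1,\dots,c'_m)$ are lists of
non-zero elements of $F$ which are not rearrangements of each other,
then
\[
\sigma_{c_1}\ast\dots\ast\sigma_{c_n}\perp
\sigma_{c'_1}\ast\dots\ast\sigma_{c'_m}.
\]
\end{proposition}

\begin{proof}
As $\sigma$ is continuous, $\sigma^{\otimes n}$-almost every point has
distinct coordinates. So the first convolution is concentrated on the
set of sums $c_1x_1+\dots+c_nx_n$ with distinct $x_i\in A$, and
similarly for the second. Since $A$ is $F$-independent, such a sum
determines its list of coefficients up to order. The two sets are
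therefore disjoint.
\end{proof}

\section{Auxiliary lemmas}

We view the positive integers as the vertices of the binary tree in
which $k$ has children $2k$ and $2k+1$. For $u\in[1,2)$, the set
$B(u)=\{\fl{2^nu}:n\geq0\}$ is an infinite branch starting at the root
$1$, and $\fl{2^nu}$ is its vertex of level $n$. Different numbers $u$
give different branches, and \eqref{phi} reads
$\varphi(u)=\sum_{k\in B(u)}\vep_k$. Put $r_k=\sum_{j>k}\vep_j$.
Condition \eqref{lac} gives $r_k/\vep_k\to0$.

\begin{lemma}\label{indep}
Assume \eqref{lac}. For every countable field $F\subset\R$ there is a
countable set $D$ such that the numbers $\varphi(u)$,
$u\in[1,2)\setminus D$, are distinct and linearly independent over $F$.
In particular, $\nu$ is continuous and is concentrated on an
$F$-independent set.
\end{lemma}

\begin{proof}
Fix $c_1,\dots,c_m\in F\setminus\{0\}$. Let $Z$ be the set of points
$\mathbf u=(u_1,\dots,u_m)\in[1,2)^m$ with distinct coordinates such
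that $\sum_ic_i\varphi(u_i)=0$. It suffices to show that $Z$ is
countable, because there are countably many such sets $Z$, and we can
let $D$ consist of all coordinates of all their points.

Given $\mathbf u\in Z$, take $n$ so large that the vertices
$p_i=\fl{2^nu_i}$ are distinct and
\begin{equation}\label{dom}
\vep_k\min_i|c_i|>r_k\max_i|c_i|\quad\text{for all }k\geq2^n.
\end{equation}
We claim that $\mathbf u$ is the only point $\mathbf v\in Z$ with
$\fl{2^nv_i}=p_i$ for all $i$. For such a point, the set
$B(u_i)\triangle B(v_i)$ consists of descendants of $p_i$. Hence these
$m$ sets are pairwise disjoint and contain only integers $k\geq2^n$.
Thus in the equality
\[
0=\sum_{i=1}^mc_i\bigl(\varphi(u_i)-\varphi(v_i)\bigr)
=\sum_{i=1}^m\ \sum_{k\in B(u_i)\triangle B(v_i)}\pm c_i\vep_k
\]
each index $k$ occurs at most once. If $\mathbf v\neq\mathbf u$, the
last sum is not empty, and by \eqref{dom} its term with the least index
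exceeds in modulus the sum of all the others. This is impossible, so the
claim holds. Each point of $Z$ is therefore singled out by a tuple of
integers $(n,p_1,\dots,p_m)$, and $Z$ is countable.
\end{proof}

\begin{lemma}\label{kron}
If the countable group $H\subset\R_+^\ast$ is $\Q$-independent, then
there is a sequence satisfying \eqref{lac} for which the measure $\eta$
in \eqref{eta} is Kronecker.
\end{lemma}

\begin{proof}
Write $H$ as an increasing union of finite non-empty sets $H_k$. Along
with the $\vep_k$ we define $x_1=\vep_1$ and
$x_k=x_{\fl{k/2}}+\vep_k$ for $k\geq2$. Thus, for $k\in B(u)$, the
number $x_k$ is the partial sum of $\varphi(u)$ that ends with
$\vep_k$.

Set $\vep_1=1$. Suppose that $\vep_1,\dots,\vep_k$ have been chosen so
that $x_1,\dots,x_k$ are linearly independent over the countable field
$\Q(H)$. Then the numbers $hx_j$, $h\in H_k$, $j\leq k$, are linearly
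independent over $\Q$. Indeed, in a rational relation
$\sum_j(\sum_hq_{hj}h)x_j=0$ each inner sum vanishes, and then all
$q_{hj}$ vanish because $H$ is $\Q$-independent. By (K) and the
compactness of the torus, there is $L_k\geq k+1$ such that, for any
values $z_{hj}\in\T$, some $t\in[k,L_k]$ satisfies
\begin{equation}\label{appr}
|\xi_t(hx_j)-z_{hj}|<1/k\quad\text{for all }h\in H_k,\ j\leq k.
\end{equation}
Choose $\vep_{k+1}\in(0,\vep_k/L_k)$ so that $x_{k+1}$ avoids the
$\Q(H)$-linear span of $x_1,\dots,x_k$, which is a countable set. This
completes the induction. Since $\vep_{k+1}/\vep_k<1/(k+1)$, condition
\eqref{lac} holds and
\[
L_kr_k\leq2L_k\vep_{k+1}\leq2\vep_k\to0.
\]

Let $f:\R\to\T$ be continuous, and let $t_k\in[k,L_k]$ satisfy
\eqref{appr} with $z_{hj}=f(hx_j)$. Fix $h\in H$ and $x=\varphi(u)$. If
$j=j(k)$ is the largest element of $B(u)$ not exceeding $k$, then
$|x-x_j|\leq r_k$. So for $k$ large enough that $h\in H_k$,
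\[
|\xi_{t_k}(hx)-f(hx)|\leq2\pi hL_kr_k+\frac1k+|f(hx_j)-f(hx)|,
\]
and the right-hand side tends to $0$. Thus $\xi_{t_k}\to f$ holds
$\eta$-almost everywhere, hence in $L^2(\eta)$.

Finally, a Borel function $\R\to\T$ has the form $e^{i\psi}$ with $\psi$
real, bounded and Borel. Approximating $\psi$ in $L^2(\eta)$ by
continuous real functions, we see that $e^{i\psi}$ is a limit of
continuous functions $\R\to\T$. A diagonal choice of times finishes the
proof.
\end{proof}

The last lemma is needed only for necessity. The statement is known
\cite{LP}, and we include a direct proof.

\begin{lemma}\label{carrier}
Every Kronecker measure $\sigma$ is concentrated on a $\Q$-independent
set.
\end{lemma}

\begin{proof}
Fix $z\in\T$ of infinite order. For each open interval $J$ with
rational endpoints, choose a sequence of characters $\xi_{t_k}$
converging $\sigma$-almost everywhere to the function equal to $z$ on
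$J$ and to $1$ elsewhere. Let $A$ be the Borel set, of full measure, on
which all these convergences hold. Suppose that $\sum_in_iy_i=0$ with
$n_i\in\Z$ and distinct $y_1,\dots,y_m\in A$. Given $l$, take $J$
containing $y_l$ and no other $y_i$. Then
$1=\prod_i\xi_{t_k}(y_i)^{n_i}\to z^{n_l}$, so $n_l=0$.
\end{proof}

\begin{remark}\label{credit}
Lacunary series indexed by integer parts go back to von Neumann's
algebraically independent numbers \cite{vN}. It is also folklore that
summing a suitable sequence over almost disjoint sets, such as the
branches of a tree, gives $\Q$-independent numbers. Lemma~\ref{indep}
is a variant in which a countable exceptional set allows one sequence
to serve all countable fields. Lemma~\ref{kron} adapts the classical
construction of perfect Kronecker sets \cite[Section 5.2]{Ru}. Applying
(K) to the products $hx_j$ comes from \cite{FKL}, where the idea is
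attributed to T.~W.~K\"orner. Sums of dilates as in \eqref{eta} are
used in \cite{DR,FKL}, and the flows of \cite{FL,DR} are already
spectrally disjoint from their non-isomorphic rescalings. In the proof
of necessity below, recognizing a measure by its singularity to its
higher convolution powers is a standard device (cf.\
\cite[Section 3]{Da}), and the final step is taken from the
introduction of \cite{FKL}.
\end{remark}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem~\ref{auto}]
Let $G=-H\cup H$. By Lemma~\ref{indep}, $\eta$ is continuous. For
$h\in H$, the measures $\eta_h$ and $\eta$ differ only by a permutation
of the positive weights, so they are equivalent. By (G1),
$G\subset I(\cT^\eta)$.

Now fix $s\in\R^\ast\setminus G$. By (G2), the maximal spectral type
$\tau$ of $\cT^\eta$ is a countable positive combination of
convolutions $\nu_{c_1}\ast\dots\ast\nu_{c_n}$ with $n\geq1$ and all
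$c_i\in G$. Hence $\tau_s$ is such a combination with all $c_i\in sG$.
By Lemma~\ref{indep}, Proposition~\ref{coef} applies to $\nu$ and the
field $F=\Q(H,s)$. Since $G\cap sG=\emptyset$, each convolution of the
first kind is singular to each convolution of the second kind. So
$\tau\perp\tau_s$, and in particular $s\notin I(\cT^\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $H$ is $\Q$-independent, take $\eta$ from Lemma~\ref{kron}. By
Theorem~\ref{auto}, the Gaussian-Kronecker flow $\cT^\eta$ has all the
required properties.

Conversely, let $\cT^\sigma$ be any Gaussian-Kronecker flow. We show
that $I(\cT^\sigma)\cap\R_+^\ast$ is $\Q$-independent. By
Lemma~\ref{carrier}, $\sigma$ is concentrated on a $\Q$-independent set
$A$. Proposition~\ref{coef}, with $F=\Q$ and coefficients $\pm1$, gives
$\widetilde\sigma\perp\widetilde\sigma^{\ast n}$ for $n\geq2$. Let
$\tau$ be the measure in (G2). Since $\tau\ast\tau$ is a combination of
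all the $\widetilde\sigma^{\ast n}$, $n\geq2$, with positive
coefficients, we have
\begin{equation}\label{split}
\tau\equiv\widetilde\sigma+\tau\ast\tau,\qquad
\widetilde\sigma\perp\tau\ast\tau.
\end{equation}
Let $h\in I(\cT^\sigma)$ be positive. Then $\tau_h\equiv\tau$, so
dilating \eqref{split} yields
\[
\widetilde\sigma_h\ll\tau_h\equiv\widetilde\sigma+\tau\ast\tau,\qquad
\widetilde\sigma_h\perp\tau_h\ast\tau_h\equiv\tau\ast\tau.
\]
Hence $\widetilde\sigma_h\ll\widetilde\sigma$, and restriction to
$\R_+$ gives $\sigma_h\ll\sigma$. Thus $hx\in A$ for $\sigma$-almost
every $x$. Given distinct positive $h_1,\dots,h_m\in I(\cT^\sigma)$, we
can therefore find $x>0$ such that $h_1x,\dots,h_mx$ all lie in $A$.
These distinct numbers are linearly independent over $\Q$, and so are
$h_1,\dots,h_m$.

For the last assertion we may assume that $s>0$, because
$-1\in I(\cT^\sigma)$ by (G1). For $s\neq1$, the group
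$\{s^n:n\in\Z\}$ is $\Q$-independent exactly when $s$ is
transcendental. As this group lies in $I(\cT^\sigma)$ whenever $s$
does, the assertion follows from the two parts above.
\end{proof}

\begin{remark}
The flows in Theorem~\ref{auto} also have simple spectrum. On the
functions of mean zero, $\cT^\eta$ acts as the direct sum, over
$n\geq1$, of the multiplications by $\xi_t(y_1+\dots+y_n)$ on the
symmetric functions in $L^2(\R^n,\widetilde\eta^{\otimes n})$; see
\cite[Chapter 14]{CFS}. Outside null sets we have $y_i=g_ix_i$, where
$g_i\in-H\cup H$ and the $x_i$ are distinct points of the
$\Q(H)$-independent set from Lemma~\ref{indep}. So the sum
$y_1+\dots+y_n$ determines $n$ and the $y_i$ up to order, which gives
simplicity. The single explicit choice $\vep_k=1/k!$ therefore yields,
for every countable $H$, the result of \cite{DR} quoted in the
introduction.
\end{remark}

\medskip
\noindent\underline{Question.} The sequence in Lemma~\ref{kron} depends
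on $H$. Can one sequence make $\eta$ a Kronecker measure for all
countable $\Q$-independent groups $H$?

\end{document}
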